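\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\hvol}{hvol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Decomposition without completeness]{Decomposing 3-manifolds of positive scalar curvature without completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C21; Secondary 53C23, 57K30}

\begin{abstract}
We show that an orientable open 3-manifold has a Riemannian metric, complete or not, with an exhaustion by Yamabe positive compact domains if and only if it is a (possibly infinite) connected sum of spherical manifolds, copies of $\S^2\times\S^1$, and open handlebodies. This condition is conformally invariant, and every complete metric of positive scalar curvature satisfies it. Chen's decomposition theorem for quadratic decay and the orientable classification of You and Zhang are the cases in which the handlebodies have genus zero and genus at most one.

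The main tool is a bound for the Heegaard genus of the aspherical part of a closed 3-manifold. The bound depends only on the geometry of a region outside which the scalar curvature is nonnegative.
\end{abstract}

\maketitle

\section{Introduction}

In dimension three, positivity of the scalar curvature $R$ comes close to determining the topology. By work of Schoen and Yau \cite{SY}, Gromov and Lawson \cite{GL2,GL3}, and Perelman \cite{Per}, a closed orientable 3-manifold has a metric with $R>0$ exactly when it is a connected sum of spherical manifolds $\S^3/\Gamma$ and copies of $\S^2\times\S^1$. If a mean convex boundary is allowed, handlebodies join the list \cite{CaLi}.

For open manifolds the answer depends on what is assumed at infinity. A complete metric with $R\ge1$ forces a possibly infinite connected sum of the same closed pieces \cite{BBM,Gro,Wang}. Balacheff, Gil Moreno de Mora Sard\`a, and Sabourau \cite{BGS} showed that the lower bound may decay quadratically in the distance $r$ to a basepoint, and Chen found the sharp constant.

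\begin{theorem}[{\cite[Theorem 1.5]{Chen}}]\label{thm:chen}
Let $M$ be a complete connected orientable 3-manifold with $R>0$. If $R>C/r^2$ outside a compact set for some $C>\frac23$, then $M$ is a possibly infinite connected sum of spherical manifolds and copies of $\S^2\times\S^1$. For $C<\frac23$, the manifold $\R^2\times\S^1$ is a counterexample.
\end{theorem}

Wang and Zhu \cite{WZ1,WZ2} then proved in every dimension $n\ge 3$ that decay with $C>\frac{n-1}{n}$ yields a complete metric with $R\ge1$. In dimension three, following work of Chodosh, Lai, and Xu \cite{CLX} under bounded geometry, You and Zhang \cite{YZ1,YZ2} removed the decay assumption.

\begin{theorem}[{\cite[Theorem 1.5]{YZ2}}]\label{thm:yz}
A connected orientable 3-manifold has a complete metric with $R>0$ if and only if it is a possibly infinite connected sum of spherical manifolds and copies of $\S^2\times\S^1$, $\R^3$ and $\R^2\times\S^1$.
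\end{theorem}

In this paper we remove the remaining assumptions of completeness and pointwise positivity. Something has to replace them, because every orientable open 3-manifold immerses in $\S^3$ \cite{Whi} and so has a metric with $R=6$. We use the following condition.

\begin{definition}
A \emph{domain} is a smooth codimension-0 submanifold with boundary that is closed as a subset. An \emph{exhaustion} of $M$ is a sequence of compact connected domains $\Omega_j$ such that every compact set lies in $\Int\Omega_j$ for all large $j$. A compact domain $\Omega$ in a Riemannian 3-manifold is \emph{Yamabe positive} if
\begin{equation}\label{eq:yamabe}
\int_\Omega\big(8|\nabla\psi|^2+R\psi^2\big)+2\int_{\partial\Omega}H\psi^2>0
\qquad\text{for all }\psi\in C^\infty(\Omega)\setminus\{0\}.
\end{equation}
Here $H$ is the mean curvature of $\partial\Omega$, with $H=2$ for the Euclidean unit ball.
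\end{definition}

Condition \eqref{eq:yamabe} is conformally invariant \cite{Esc}. It holds if $R>0$ and $H\ge0$, and also if $R\ge0$ and $H>0$. Infinite connected sums and open handlebodies, whose genus may be infinite, are defined in Section 2.

\begin{theorem}\label{thm:main}
For a connected orientable open 3-manifold $M$, the following are equivalent.
\begin{enumerate}
\item $M$ has a Riemannian metric, not necessarily complete, with an exhaustion by Yamabe positive domains.
\item $M$ has a metric with $R>0$ and an exhaustion by domains with $H\ge0$.
\item $M$ is a possibly infinite connected sum of spherical manifolds, copies of $\S^2\times\S^1$, and open handlebodies.
\end{enumerate}
\end{theorem}

The compact classification describes each $\Omega_j$, but says nothing about how $\Omega_j$ sits in $\Omega_{j+1}$. For example, the Whitehead manifold is exhausted by solid tori, and each of these is Yamabe positive for some metric. Theorem \ref{thm:main} shows that no single metric works for all of them.

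\begin{corollary}\label{cor:irr}
An irreducible manifold satisfying \textup{(1)} is an open handlebody. A contractible manifold satisfying \textup{(1)} is diffeomorphic to $\R^3$.
\end{corollary}

Completeness and decay enter only in bounding the genus of the handlebodies. Recall that a metric is \emph{parabolic} if every compact set has zero capacity or, equivalently, if all positive superharmonic functions are constant.

\begin{theorem}\label{thm:genus}
Let $(M,g)$ be a connected orientable open 3-manifold with $R>0$.
\begin{enumerate}
\item If $g$ is parabolic and has an exhaustion by domains with $H\ge0$, then all handlebody summands of $M$ have genus at most one.
\item If $g$ is complete, then it has an exhaustion by Yamabe positive domains, and all handlebody summands have genus at most one.
\item If $g$ is complete and $R>C/r^2$ outside a compact set with $C>\frac23$, then all handlebody summands have genus zero.
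\end{enumerate}
\end{theorem}

Part (1) gives the conclusion of Theorem \ref{thm:yz} for metrics that may be incomplete. The genus bounds in (2) and (3) are known. We include them to show that Theorem \ref{thm:main} contains the decompositions of Theorems \ref{thm:yz} and \ref{thm:chen}; the proof of (3) uses Chen's exhaustion by spheres. We treat only orientable manifolds.

The proofs rest on a construction, an exhaustion result, and a finiteness theorem.

\begin{proposition}\label{prop:construction}
Every manifold in Theorem \ref{thm:main}\textup{(3)} has a metric with $R>0$ and an exhaustion by domains with $H\ge0$.
\end{proposition}

An \emph{approximating sequence} on $M$ is an exhaustion $\Omega_j$ together with metrics $g_j$ on $\Omega_j$ that have $R>0$ and $H\ge0$ and converge smoothly on compact sets to a metric $g_\infty$.

\begin{proposition}\label{prop:exhaustion}
Let $(M,g)$ be a connected open Riemannian 3-manifold.
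\begin{enumerate}
\item If $g$ has an exhaustion by Yamabe positive domains, then $M$ has an approximating sequence.
\item If $g$ is complete and $R>0$, then $M$ has an approximating sequence in which each $g_j$ is conformal to $g$ and $g_\infty$ is parabolic.
\end{enumerate}
\end{proposition}

\begin{theorem}\label{thm:finite}
For every compact orientable Riemannian 3-manifold with boundary $(B,g_0)$ there are a number $n$ and a $C^2$-neighborhood $\mathcal U$ of $g_0$ with the following property. Let $(N,g)$ be a closed orientable 3-manifold that contains $B$ as a domain meeting every component. If $g|_B\in\mathcal U$ and $R\ge0$ outside $B$, then the Heegaard genera of the aspherical prime summands of $N$ add up to at most $n$.
\end{theorem}

Several ideas are taken from earlier work. The passage from a $\mu$-bubble to \eqref{eq:yamabe} is close to the calibration argument of Wang and Zhu \cite{WZ1}. Theorem \ref{thm:finite} relies on Stern's level set inequality \cite{Stern}, Perelman's volume bound, and Hempel's method of gluing covers \cite{Hem}. You and Zhang \cite{YZ2} also vary the boundary values of harmonic functions and count dimensions with the help of finite quotients, in their case through Dirac operators on tori far out in an end. The compressions in Section 5 are modeled on the end reductions of Brin and Thickstun \cite{BT}.

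Sections 2, 3 and 4 prove Proposition \ref{prop:construction}, Proposition \ref{prop:exhaustion} and Theorem \ref{thm:finite}, in that order. Section 5 deduces Theorem \ref{thm:main}, Corollary \ref{cor:irr} and Theorem \ref{thm:genus}.

\section{Proof of Proposition \ref{prop:construction}}

We use connected sums in the sense of \cite{YZ2}.

\begin{definition}
A 3-manifold $M$ is a \emph{connected sum} of the manifolds $M_v$ if it contains a locally finite family of disjoint spheres such that cutting along them and capping with balls gives the disjoint union of the $M_v$. A noncompact summand may contain an infinite, locally finite family of caps.

An \emph{open handlebody} is an increasing union $U_0\subset U_1\subset\cdots$, where $U_0$ is a ball and $U_{i+1}$ is obtained from $U_i$ by attaching at most one orientable 1-handle and then an outer collar. Its \emph{genus} is the total number of handles, which may be infinite.
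\end{definition}

Since each $\partial U_i$ is connected, the genus determines an open handlebody up to diffeomorphism. Genus zero gives $\R^3$ and genus one gives $\R^2\times\S^1$.

We first realize each open handlebody in the round $\S^3$. Let $U_0$ be a small ball. Suppose that $U_i\subset\S^3$ has $H>0$. By \cite[Theorem 3.1]{LM}, a thin 1-handle can be attached to $U_i$ inside $\S^3$ so that $H>0$ still holds. Pushing the boundary slightly outward gives $U_{i+1}$. The union has $R=6$ and is exhausted by domains with $H>0$.

Now let $M$ be a connected sum as in Theorem \ref{thm:main}(3). Give the closed summands their standard metrics and the handlebodies the metrics just described. Perturb the $\partial U_i$ so that they miss the centers of the caps. Perform the Gromov--Lawson connected sum construction \cite{GL2} in small disjoint balls around these centers, chosen to miss every $\partial U_i$. This gives a metric with $R>0$ on $M$ in which each neck contains a totally geodesic middle sphere.

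Enumerate the summands. At stage $j$, take the first $j$ summands, keep only $U_j$ in each noncompact one, and include the attached necks up to their middle spheres. Let $\Omega_j$ be the component containing a fixed point. These domains exhaust $M$ and have $H\ge0$. \qed

\section{Exhaustion via $\mu$-bubbles}

Let $\nu$ denote the outward unit normal. The metric $v^4g$ has scalar curvature and mean curvature
\begin{equation}\label{eq:conformal}
v^{-5}(-8\Delta v+Rv)\qquad\text{and}\qquad v^{-3}(4\partial_\nu v+Hv).
\end{equation}

\begin{lemma}\label{lem:bubble}
Let $(M^3,g)$ be connected, open and complete with $R>0$, and let $K$ be a compact connected set. There are a compact connected domain $\Omega\supset K$, a smooth function $\varphi>0$ on $\Omega$, and a constant $\lambda\ge0$ such that $\varphi^2g$ has $R>0$ and $H\ge0$, and $-4\Delta\varphi=\lambda\varphi$ on $K$.
\end{lemma}

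\begin{proof}
Choose a smooth proper function $t\ge0$ with $|\nabla t|\le1$, and a regular value $t_0$ with $K\subset\{t<t_0\}$. Choose a smooth function $q$ with $0\le q\le R/2$ that vanishes on $K$ and is at least some $\varepsilon>0$ on $\{t_0+2\le t\le t_0+3\}$.

If $t_1$ is a sufficiently large regular value, there is a smooth nondecreasing function $\mu$ on $(t_0,t_1)$ that tends to $-\infty$ at $t_0$, vanishes on $[t_0+1,t_0+2]$, satisfies $2\mu'\le\varepsilon$ on $[t_0+2,t_0+3]$, and equals $2/(t_1-t)$ on $[t_0+3,t_1)$. Put $h=\max\{\mu(t),0\}$, extended by zero over $\{t\le t_0\}$. Then
\begin{equation}\label{eq:h}
2|\nabla h|\le h^2+q\qquad\text{on }\{t<t_1\}.
\end{equation}

Fix a smooth reference set $E_0$ with $\{t\le t_0\}\Subset E_0\Subset\{t<t_1\}$. By \cite[Proposition 2.1]{Zhu} or \cite[Proposition 12]{ChLi}, the functional
\[
\cH^2(\partial^*E)+\int(\chi_E-\chi_{E_0})\,\mu(t)
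\]
has a smooth minimizer $E$ among the sets with $E\,\triangle\, E_0\Subset\{t_0<t<t_1\}$. Its boundary satisfies $H=-\mu(t)\ge-h$. Let $\Omega$ be the component of $\overline E$ that contains $K$.

Let $\eta\ge0$ be a smooth function on $\Omega$ that vanishes where $h=0$. For almost every $s>0$, comparing $E$ with $E\setminus\{\eta>s\}$ gives
\[
\cH^2(\partial\Omega\cap\{\eta>s\})+\int_{\{\eta>s\}}h\le\cH^2(\{\eta=s\}).
\]
Integrating in $s$ yields $\int_{\partial\Omega}\eta+\int_\Omega h\eta\le\int_\Omega|\nabla\eta|$. We take $\eta=h\psi^2$ and use \eqref{eq:h} to obtain
\[
2\int_{\partial\Omega}h\psi^2
\le\int_\Omega\big(q\psi^2-h^2\psi^2+4h|\psi||\nabla\psi|\big)
\le\int_\Omega\big(4|\nabla\psi|^2+q\psi^2\big).
\]
Hence the first eigenvalue of the problem
\[
-4\Delta\varphi+q\varphi=\lambda\varphi\ \text{ in }\Omega,\qquad 2\partial_\nu\varphi=h\varphi\ \text{ on }\partial\Omega
\]
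satisfies $\lambda\ge0$. Let $\varphi>0$ be the first eigenfunction. By \eqref{eq:conformal}, the metric $\varphi^2g$ has scalar curvature
\[
\varphi^{-2}\big(R-q+\lambda+2|\nabla\log\varphi|^2\big)>0
\]
and mean curvature $\varphi^{-1}(H+h)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exhaustion}]
(1) Let $v_j>0$ be the first eigenfunction of \eqref{eq:yamabe} on $\Omega_j$, normalized to equal $1$ at a fixed point. It satisfies $-8\Delta v_j+Rv_j=\lambda_jv_j$ and $4\partial_\nu v_j+Hv_j=0$. The eigenvalue $\lambda_j$ is positive and is bounded above by the Dirichlet eigenvalue of a fixed ball. By the Harnack inequality and Schauder estimates, a subsequence of $v_j$ converges smoothly on compact sets to a positive function. The metrics $g_j=v_j^4g$ have $R>0$ and $H=0$.

(2) We first find complete metrics $g^{(j)}$ with $R>0$, conformal to $g$, that converge smoothly on compact sets to a parabolic metric $g_\infty$. If $g$ is parabolic, take $g^{(j)}=g$.

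Otherwise we use the square root of a Green potential, as in the theory of optimal Hardy weights \cite{DFP}. Fix a nonzero function $\varrho\ge0$ in $C_c^\infty(M)$. Let $G_i$ solve $-\Delta G_i=\varrho$ with zero boundary values on an increasing exhaustion, and extend $G_i$ by zero. Then $G_i$ increases to a bounded positive superharmonic function $G$, and $\nabla G_i\to\nabla G$ in $L^2$. Since $(G+1/j)^{1/2}$ is superharmonic, the complete metrics $g^{(j)}=(G+1/j)^2g$ have $R>0$. They converge to $g_\infty=G^2g$.

To see that $g_\infty$ is parabolic, let $K$ be compact and let $0<\delta<\min\{1,\min_KG\}$. Let $\zeta(s)$ equal $0$ for $s\le\delta^2$, equal $1$ for $s\ge\delta$, and be linear in $\log s$ in between. For large $i$, the compactly supported function $\zeta(G_i)$ equals $1$ on $K$. The flux of $G_i$ through any level is at most $\int\varrho$. So, by dominated convergence and the coarea formula, the $g_\infty$-energy of $\zeta(G_i)$ is
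\[
\int G\,\zeta'(G_i)^2|\nabla G_i|^2=\int G_i\,\zeta'(G_i)^2|\nabla G_i|^2+o(1)\le\frac{\int\varrho}{|\log\delta|}+o(1)
\]
as $i\to\infty$. Thus $K$ has zero capacity for $g_\infty$.

Now apply Lemma \ref{lem:bubble} to $g^{(j)}$ and to the $j$th set of an exhaustion. This gives $\Omega_j$, $\varphi_j$ and $\lambda_j$. Normalize $\varphi_j$ to equal $1$ at a fixed point. As in (1), the $\lambda_j$ are bounded and a subsequence of $\varphi_j$ converges. The limit is positive and superharmonic for $g_\infty$, so it equals $1$. Hence $g_j=\varphi_j^2g^{(j)}$ converges to $g_\infty$.
\end{proof}

\section{Finiteness via harmonic forms}

Let $N$ be a closed oriented Riemannian 3-manifold. We identify harmonic 1-forms with classes in $H^1(N;\R)\cong H_2(N;\R)$. The Thurston seminorm $x$ of an integral class is the minimum, over embedded oriented representatives, of the sum of $\max\{0,-\chi\}$ over the components \cite{Thu1}. It vanishes on the span of the embedded spheres. The $L^2$-orthogonal complement of this span is
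\[
\cF(N)=\Big\{\omega\text{ harmonic}:\ \int_S*\omega=0\text{ for every embedded sphere }S\Big\}.
\]
Stern \cite[Theorem 1.1]{Stern} proved that, for connected $N$, every nonconstant harmonic map $u\colon N\to\R/\Z$ satisfies
\begin{equation}\label{eq:stern}
\int_N\Big(\frac{|\nabla^2u|^2}{|\nabla u|}+R|\nabla u|\Big)\le4\pi\int_{\R/\Z}\chi(u^{-1}(\theta))\,d\theta .
\end{equation}
The point of $\cF(N)$ is that spheres do not contribute to the right-hand side.

\begin{lemma}\label{lem:stern}
Suppose that $R\ge-\Lambda$ on a domain $B\subset N$, where $\Lambda\ge0$, and that $R\ge0$ outside $B$. Then every $\omega\in\cF(N)$ satisfies
\[
4\pi x(\omega)\le\Lambda\int_B|\omega|,\qquad\int_B|\nabla\omega|\le\sqrt\Lambda\int_B|\omega|.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is connected and $\omega\ne0$. Choose harmonic forms $\omega_k\to\omega$ with rational periods. A positive multiple of $\omega_k$ equals $du_k$ for a harmonic map $u_k\colon N\to\R/\Z$. We claim that, for large $k$, no regular level of $u_k$ has a spherical component.

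The zero set of $\omega$ has Hausdorff dimension at most one \cite{Bar}. So $H_1(N;\R)$ has a basis of loops that avoid it. Let $\sigma_i$ be closed 2-forms dual to these loops and supported where $\omega\ne0$. Then $\|\alpha\|=\sum_i|\int_\alpha\sigma_i|$ is a norm on $H_2(N;\R)$.

Let $\Sigma$ be a component of a regular level of $u_k$, oriented so that $\int_\Sigma*\omega_k=\int_\Sigma|\omega_k|>0$. For large $k$ we have $|\sigma_i|\le C|\omega_k|$, and hence $\|[\Sigma]\|\le C'\int_\Sigma|\omega_k|$. If $\Sigma$ is a sphere, then
\[
\int_\Sigma|\omega_k|=\int_\Sigma*(\omega_k-\omega)\le\varepsilon_k\|[\Sigma]\|\le C'\varepsilon_k\int_\Sigma|\omega_k|.
\]
Here $\varepsilon_k\to0$ independently of $\Sigma$, because the closed forms $*(\omega_k-\omega)$ tend to zero in cohomology. This is impossible for large $k$, which proves the claim.

It follows that $\chi(u_k^{-1}(\theta))\le-x(du_k)$ for almost every $\theta$. Then \eqref{eq:stern} and homogeneity give
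\[
4\pi x(\omega_k)+\int_B\frac{|\nabla\omega_k|^2}{|\omega_k|}\le\Lambda\int_B|\omega_k|.
\]
By Cauchy--Schwarz, both asserted inequalities hold for $\omega_k$. Let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem:dimension}
Given $(B,g_0)$, one can choose $\mathcal U$ and $C$ so that, for every $(N,g)$ as in Theorem \ref{thm:finite}, every $d$-sheeted cover $\tilde N\to N$ satisfies $\dim\cF(\tilde N)\le Cd$.
\end{lemma}

\begin{proof}
Choose $\mathcal U$ so that its metrics are uniformly equivalent and bounded in $C^2$. In particular, they satisfy $R\ge-\Lambda$ for a fixed $\Lambda$. Fix a coframe on $B$. Triangulate $B$ by $m=m(\varepsilon)$ simplices of diameter at most $\varepsilon$, with shape bounded independently of $\varepsilon$. Let $\tilde B\subset\tilde N$ be the preimage of $B$.

Suppose that $\dim\cF(\tilde N)>3md$. Then there is a nonzero $\omega\in\cF(\tilde N)$ whose three components have mean zero on each of the $md$ lifted simplices. The Poincar\'e inequality and Lemma \ref{lem:stern} give
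\[
\int_{\tilde B}|\omega|\le C_1\varepsilon\int_{\tilde B}\big(|\nabla\omega|+|\omega|\big)\le C_1\varepsilon\,(1+\sqrt\Lambda)\int_{\tilde B}|\omega|,
\]
where $C_1$ depends only on $\mathcal U$. If $\varepsilon$ is fixed small enough, then $\omega=0$ on $\tilde B$. Since $\tilde B$ meets every component of $\tilde N$, unique continuation gives $\omega=0$, a contradiction.
\end{proof}

Now let $N$ be closed, connected, orientable and aspherical. By geometrization, one of the following holds.
\begin{itemize}
\item[(i)] $N$ is a torus bundle, a union of two twisted $I$-bundles over the Klein bottle, or a Seifert manifold with Euclidean base.
\item[(ii)] A possibly empty family of incompressible tori cuts $N$ into hyperbolic pieces, Seifert pieces with hyperbolic base orbifold, and twisted $I$-bundles over the Klein bottle. No two of the $I$-bundles are adjacent.
\end{itemize}
Let $\hvol(N)$ be the total volume of the hyperbolic pieces. Let $s(N)$ be the sum of $|\chi(O)|$ over the hyperbolic base orbifolds $O$. Finally, put
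\[
\beta(N)=\sup\big\{b_1(\tilde N)/d:\ \tilde N\to N\text{ a cover of finite degree }d\big\}.
\]
Allowing disconnected covers does not change $\beta$.

\begin{lemma}\label{lem:covers}
In case \textup{(i)}, $\beta(N)\ge1/6$. In case \textup{(ii)}, $\beta(N)\ge s(N)/49$.
\end{lemma}

\begin{proof}
In case (i), a cover of degree at most $6$ has $b_1\ge1$. If $N$ is Seifert fibered over a hyperbolic orbifold, pulling back to a surface that covers the base gives $\beta(N)\ge s(N)$. So we may assume that there are Seifert pieces with hyperbolic base and that all of them have boundary. Below, ``Seifert piece'' refers only to these.

Call a finite index subgroup $\Pi\subset\pi_1(T)$ of a torus group \emph{adapted} to a primitive element $f$ if its index is at least $49$ and $f$ has order exactly $7$ modulo $\Pi$. For example, $7\pi_1(T)$ is adapted to every $f$. For each boundary torus $T$ of a Seifert piece we will choose a subgroup $\Pi_T$ adapted to the fiber. If $T$ has Seifert pieces on both sides, we take $\Pi_T=7\pi_1(T)$.

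\emph{Step 1: the other pieces.} Let $W$ be a component of the union of the remaining pieces. For each torus $T\subset\partial W$, let $f_T$ be the fiber of the adjacent Seifert piece. We find a finite regular cover of $W$ that induces on each such $T$ a subgroup $\Pi_T$ adapted to $f_T$. If $W$ is a twisted $I$-bundle, we use the normal subgroup $7\pi_1(\partial W)$.

Otherwise every $T\subset\partial W$ belongs to a hyperbolic piece. Fill each $T$ along $f_T$ by a solid torus whose core has cone angle $2\pi/7$. By Shimizu's lemma, the cusps of a hyperbolic piece have disjoint horospherical cross-sections on which every essential loop is longer than $2\pi/7$. The rotationally symmetric metrics of the Gromov--Thurston $2\pi$ theorem \cite{BlH} therefore give each filled piece a complete negatively curved orbifold metric. In this metric the cores are geodesics and the unfilled cusps are unchanged.

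Consequently the unfilled tori stay $\pi_1$-injective, and the image of each filled group $\pi_1(T)$ is $\pi_1(T)/\langle7f_T\rangle\cong\Z/7\times\Z$. By van Kampen's theorem this also holds in the closed orbifold obtained from $W$, and that orbifold is good. A compact orientable good 3-orbifold is finitely covered by a manifold \cite[Corollary 1.3]{BLP}, so its fundamental group is residually finite \cite{Hem}. A finite quotient that is injective on $\Z/7\times\{0,\dots,6\}$ for every $T$ gives the required cover of $W$.

\emph{Step 2: the Seifert pieces.} Let $Z$ be a Seifert piece with fiber $f$ and base $O$, and suppose that $O$ has $b$ boundary circles. Then $\chi(O)\le-b/6$. Indeed, $\chi(O)\le-1/6$ if $b=1$, $\chi(O)\le-1/2$ if $b=2$, and $\chi(O)\le2-b$ in general.

Write the index of $\Pi_T$ as $7m_T$, so that $m_T\ge7$. Cap each boundary circle of $O$ by a disk with a cone point of order $m_T$. The resulting closed orbifold $\bar O$ satisfies
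\[
\chi(\bar O)\le\chi(O)+b/7\le\chi(O)/7<0 .
\]
Let $\bar F\to\bar O$ be a finite cover by a connected orientable surface, and let $F\subset\bar F$ be the preimage of $O$. Pulling back the fibration gives a cover $F\times\S^1\to Z$. Each of its boundary tori over $T$ corresponds to the subgroup $\Pi_T+\Z f$.

On each such boundary torus, $\Pi_T$ is the kernel of a homomorphism to $\Z/7$ that sends the oriented fiber to $1$. These homomorphisms extend to $\pi_1(F\times\S^1)$ if and only if their values on the components of $\partial F\times\{\mathrm{pt}\}$ add up to zero. Replacing $\bar F$ by a connected 7-fold unbranched cover multiplies this sum by $7$, so we may assume that it vanishes.

The kernel of the extension defines a cover $\tilde Z\to Z$ that is a circle bundle over $F$ and induces $\Pi_T$ on every boundary component over $T$. If $\bar F\to\bar O$ has degree $m$, then $\tilde Z\to Z$ has degree $7m$, and
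\begin{equation}\label{eq:genusF}
2\operatorname{genus}(F)\ge m|\chi(\bar O)|\ge\frac{7m}{49}\,|\chi(O)|.
\end{equation}

\emph{Step 3: gluing.} Take disjoint copies of the covers from Steps 1 and 2 so that all have the same degree $d$. They agree over each torus, so they glue to a $d$-sheeted cover $\tilde N\to N$.

In each copy of $\tilde Z\cong F\times\S^1$, take a symplectic family of $2\operatorname{genus}(F)$ loops in $F$. The vertical tori over these loops have a nonsingular intersection matrix with the loops themselves. Hence all these tori are linearly independent in $H_2(\tilde N;\R)$. By \eqref{eq:genusF}, $b_1(\tilde N)\ge d\,s(N)/49$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Choose $\mathcal U$ as in Lemma \ref{lem:dimension}, and let $N_1,\dots,N_k$ be the aspherical prime summands of $N$. Below, ``bounded'' means bounded in terms of $\mathcal U$.

If the prime summands of a closed connected orientable 3-manifold have total hyperbolic volume $V>0$, then its Yamabe invariant is $-6V^{2/3}$; see \cite[\S8]{Per}, \cite[\S93]{KL} and \cite{AIL}. By H\"older's inequality, the Yamabe constant of any metric is at least $-\|R_-\|_{L^{3/2}}$, where $R_-=\max\{-R,0\}$. Applying this to each component of $N$ gives
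\[
6^{3/2}\sum_a\hvol(N_a)\le\int_BR_-^{3/2},
\]
and the right-hand side is bounded.

Next, take finite covers $\tilde N_a\to N_a$ of a common degree $d$, possibly disconnected. They extend to a $d$-sheeted cover $\tilde N$ of $N$ that has the components of the $\tilde N_a$ as summands. The collapsing maps give a surjection $H_2(\tilde N;\R)\to\bigoplus_aH_2(\tilde N_a;\R)$. It kills all spheres, because the $\tilde N_a$ are aspherical. Thus $\sum_ab_1(\tilde N_a)\le\dim\cF(\tilde N)$, and Lemma \ref{lem:dimension} shows that $\sum_a\beta(N_a)$ is bounded.

Hyperbolic volumes have a positive lower bound, and hyperbolic base orbifolds have $|\chi|\ge1/42$. So Lemma \ref{lem:covers} bounds $k$, the number of hyperbolic and Seifert pieces, and the Euler characteristics of the bases. Hyperbolic manifolds of bounded volume are Dehn fillings of finitely many manifolds \cite[Theorem 5.12.1]{Thu2}. The same holds for Seifert manifolds whose bases have bounded Euler characteristic, as one sees by drilling out the singular fibers and one regular fiber. The number of twisted $I$-bundles is then bounded as well.

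Hence each $N_a$ is obtained from one of finitely many compact manifolds by filling some boundary tori and gluing the others in pairs. Fix a Heegaard splitting of each component of these manifolds, with the whole boundary on one side. Such a splitting survives Dehn filling. When two boundary tori are glued, we drill a vertical arc out of the resulting $\T^2\times I$ and add it to the other side as a 1-handle. This produces a Heegaard splitting of $N_a$ of bounded genus.
\end{proof}

\section{Proof of the decomposition theorem}

Throughout this section, $M$ is a connected orientable open 3-manifold with an approximating sequence $(\Omega_j,g_j)$. Surfaces are closed and orientable. A surface is \emph{incompressible} if each component is $\pi_1$-injective; spherical components are allowed.

After a small conformal change supported near $\partial\Omega_j$, we may assume that $H>0$ there. The double of $\Omega_j$ then has a metric with $R>0$ that differs from $g_j$ only in a thin collar; see \cite[Theorem 5.7]{GL1} and \cite{BH}. So the double has no aspherical summand, and its fundamental group is virtually free. Since $\Omega_j$ is a retract of its double, we obtain:
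\begin{equation}\label{eq:nosurface}
\begin{gathered}
M\text{ contains no incompressible surface of positive genus, and}\\
\text{every closed irreducible summand of }M\text{ is spherical.}
\end{gathered}
\end{equation}

Given a compact domain $K$, put $Y_j=\Omega_j\setminus\Int K$ for large $j$, and let $N_j$ be the double of $Y_j$. On a fixed collar of $\partial K$, use a fixed cutoff to interpolate between $g_j$ and a fixed product metric. Near $\partial\Omega_j$, double as above. This gives a metric on $N_j$ with $R>0$ outside the doubled collar $B$, and the metrics on $B$ converge. By Theorem \ref{thm:finite}, there is a number $n=n(K)$ such that, for all large $j$,
\begin{equation}\label{eq:bound}
\text{the aspherical summands of $N_j$ have total Heegaard genus at most $n$.}
\end{equation}

We write $\hat A$ for a compact 3-manifold $A$ with its boundary spheres capped off. A \emph{splitting} of $A$ is a finite family of disjoint spheres such that cutting and capping gives irreducible manifolds, called the \emph{factors}. Splittings exist by Kneser's theorem. A factor with its caps removed is regarded as a domain in $A$. We use three standard facts; see \cite{Wal}.
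\begin{itemize}
\item[(F1)] Gluing irreducible manifolds along incompressible boundary components of positive genus gives an irreducible manifold.
\item[(F2)] Let $F$ be a connected surface of positive genus. Disjoint incompressible surfaces of positive genus in $F\times I$ are simultaneously isotopic to levels.
\item[(F3)] Let $K\subset L\subset\Int\Omega$ be compact domains, with $\partial L$ incompressible in $X=M\setminus\Int K$. By the loop theorem, finitely many compressions along disks disjoint from $L$ turn $\Omega$ into a domain $P'\supset L$ with $\partial P'$ incompressible in $X$.
\end{itemize}
Each compression in (F3) adds a 2-handle or removes a 1-handle. Collapsing the removed 1-handles to their cores gives a map
\begin{equation}\label{eq:map}
\Omega\longrightarrow P'\cup\Gamma,
\end{equation}
where $\Gamma$ is a finite graph attached abstractly to $P'$ at finitely many points. This map is the identity on $L$ and sends $\Omega\setminus L$ outside $\Int L$.

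We also use a theorem of Eudave-Mu\~noz and Shor \cite{ES}. In a compact orientable irreducible 3-manifold, the number of disjoint, pairwise nonparallel, connected incompressible surfaces of genus between $1$ and $b$ is bounded in terms of $b$ and the Heegaard genus.

\begin{lemma}\label{lem:bounded}
Let $K$ be a compact domain with $\partial K$ incompressible in $X=M\setminus\Int K$, and let $n=n(K)$.
\begin{enumerate}
\item Let $L\supset K$ be a compact domain with $\partial L$ incompressible in $X$. Then $L$ lies in the interior of a compact domain whose boundary is incompressible in $X$ and has total genus at most $n$.
\item Fix $b$. Consider compact connected domains $Q_i\subset X$ with disjoint interiors such that $\hat Q_i$ is irreducible and $\partial\hat Q_i$ is nonempty, is incompressible in $X$, and has components of genus at most $b$. Then only finitely many $\hat Q_i$ fail to be products $F\times I$.
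\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\Omega_j\supset L$ with $j$ large. Compress $\partial\Omega_j$ inward along disks disjoint from $L$ for as long as possible, and call the result $\Omega'$. Then $\Omega'\setminus\Int K$ has incompressible boundary. Let $Z$ be one of its factors with nonempty boundary. Its double $DZ$ is aspherical. It is a prime summand of $N_j$, because the compressing disks double to spheres.

The total genus of $\partial Z$ is at most $b_1(Z)\le b_1(DZ)$, which is at most the Heegaard genus of $DZ$. By \eqref{eq:bound}, $\partial\Omega'$ has total genus at most $n$. Now apply (F3) to $\Omega'$. Compressions do not increase the total genus.

(2) Take finitely many $Q_i$, shrink them slightly so that they are disjoint, and choose $j$ so large that they lie in $Y_j$. Their boundaries are incompressible in $N_j$, since $N_j$ retracts onto $Y_j$. Split the complement of the $Q_i$ in $N_j$. Together with the boundary spheres of the $Q_i$, this gives a splitting of $N_j$, by (F1). Each $\hat Q_i$ then lies in an aspherical summand of $N_j$.

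By \eqref{eq:bound} and \cite{ES}, the components of the $\partial\hat Q_i$ fall into a bounded number of parallel classes. By (F2), the regions between consecutive members of a class are products. So each class is adjacent to at most two $\hat Q_i$ that are not products. The resulting bound depends only on $n$ and $b$.
\end{proof}

\begin{definition}
A compact domain $P$ is \emph{stable} if $\partial P$ is incompressible in $M\setminus\Int P$ and the following holds. Let $P'$ be any compact domain with $P\subset\Int P'$ and $\partial P'$ incompressible in $M\setminus\Int P$. Then, in every splitting of $P'\setminus\Int P$, each positive genus component $F$ of $\partial P$ lies in a factor $F\times I$ whose other boundary component belongs to $\partial P'$.
\end{definition}

\begin{lemma}\label{lem:stable}
Every compact set lies in the interior of a stable domain.
\end{lemma}

\begin{proof}
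Enclose the set in a compact domain $K$. After finitely many outward compressions, $\partial K$ is incompressible in $X=M\setminus\Int K$. Let $b$ be the larger of $n(K)$ and the total genus of $\partial K$. Starting from $P=K$, we enlarge $P$ while keeping $\partial P$ incompressible in $X$ and of total genus at most $b$. For such a $P$, a surface outside $P$ is incompressible in $M\setminus\Int P$ if and only if it is incompressible in $X$.

Suppose that $P$ is not stable. Choose $P'$, a splitting, and a component $F$ for which the definition fails. By Lemma \ref{lem:bounded}(1), we can enlarge $P'$ to $P''$ with $\partial P''$ incompressible in $X$ and of total genus at most $b$. Extend the splitting over $P''\setminus\Int P'$ by (F1). The definition still fails at $F$. Indeed, if the new factor were a product joining $F$ to $\partial P''$, then by (F2) the old one would be a product joining $F$ to $\partial P'$.

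Now add to $P$ all factors of $P''\setminus\Int P$ that contain a positive genus component of $\partial P$, with their caps removed. The new boundary consists of spheres and components of $\partial P''$, so it has the required properties.

By Lemma \ref{lem:bounded}(2), only finitely many steps of this process add a factor that is not a product. In any other step, some added product has both ends on $\partial P$, so the number of positive genus boundary components decreases. Hence the process stops.
\end{proof}

\begin{lemma}\label{lem:injective}
Let $P$ be stable, and let $P_-\subset\Int P$ be a compact domain, possibly empty. Each component of $A=P\setminus\Int P_-$ is $\pi_1$-injective in $M\setminus\Int P_-$. If two connected incompressible surfaces of positive genus in $A$ have conjugate fundamental groups in $M\setminus\Int P_-$, then they lie in the same component of $A$ and their groups are conjugate there.
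\end{lemma}

\begin{proof}
Any null-homotopy, or any homotopy realizing such a conjugacy, lies in a compact domain $\Omega$ with $P\subset\Int\Omega$. Apply (F3) with $K=L=P$, and split $P'\setminus\Int P$.

We now collapse $P'\setminus\Int P$. Project each factor $F\times I$ given by stability onto $F$, after collapsing its caps to points. Send every other factor to a point and the necks between factors to arcs. Send a collar of each spherical component of $\partial P$ onto its cap in $\hat P$. Composing with \eqref{eq:map}, we obtain a map $\Omega\to\hat P\cup\Gamma$ for a finite graph $\Gamma$. It is the identity on $P$ and sends $\Omega\setminus P$ outside $\Int P$.

This map restricts to $\Omega\setminus\Int P_-\to(\hat P\setminus\Int P_-)\cup\Gamma$. The fundamental groups of the components of $A$ are distinct free factors of the fundamental groups of the components of the target. Both assertions follow from the normal form theorem for free products.
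\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
\end{proof}
\end{document}
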